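\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Automorphism Groups of $\{\mathbf 1\}$-structures and of $G$-structures of Finite Type on Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
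\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Kill}{Kill}

\begin{document}
\maketitle

\begin{abstract}
We prove that the automorphism group of every $\{\1\}$-structure on a Banach principal bundle with connected base is a Banach--Lie transformation group, and that its orbits are closed initial submanifolds. The Lie group structure was previously obtained under the hypothesis that all infinitesimal automorphisms are complete. The main step extends a theorem of Palais: in a Banach--Lie algebra of vector fields, the complete fields form a closed subalgebra. We prove the corresponding theorem for $G$-structures of finite type. The results apply to the affine transformations of a Banach manifold and to the isometries and conformal transformations of a Riemannian Hilbert manifold, complete or not. The remaining assertion of the finite-dimensional theorem, that the orbits are embedded, fails on every infinite-dimensional Banach space.

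\noindent Keywords: Banach principal bundle, $G$-structure of finite type, automorphism group, complete vector field

\noindent MSC2020: 53C10, 22E65, 22F50, 53B05
\end{abstract}

\section{Introduction}
By a theorem of S.~Kobayashi, the automorphisms of a $\{\1\}$-structure on a connected finite-dimensional manifold form a Lie group, and each orbit map identifies this group with a closed submanifold (cf.\ \cite[Th.~I.3.2]{Kob72}). From this one deduces that the automorphism groups of affine connections, of Cartan connections and of $G$-structures of finite type are Lie groups.

M.~Klotz \cite{Klo11} studied the question for a $\{\1\}$-structure $\kappa$ on a Banach principal bundle $P$ with connected base. He showed that the infinitesimal automorphisms form a Banach--Lie algebra $\Kill(P,\kappa)$. Assuming that \emph{all of them are complete}, he proved that $\Aut(P,\kappa)$ is a Banach--Lie group whose orbit maps are injective local topological embeddings. This covers geodesically complete affine manifolds; for isometry groups of complete Riemannian Hilbert manifolds, see also \cite[Sec.~2]{BM16}. The hypothesis is restrictive. It fails for the standard $\{\1\}$-structure on every proper domain in a Banach space.

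We remove this hypothesis. The group $\Aut(P,\kappa)$ is always a Banach--Lie group acting smoothly on $P$, and its Lie algebra consists of the complete infinitesimal automorphisms. We also prove two properties that are not obtained in \cite{Klo11} even in the complete case. The orbits are closed, and a map into $\Aut(P,\kappa)$ is of class $C^r$, $r\geq1$, as soon as its composition with one orbit map is. The second property determines the manifold structure.

The first difficulty is to show that the complete infinitesimal automorphisms form a Lie algebra at all. For finite-dimensional Lie algebras of vector fields this is a theorem of R.~Palais \cite{Pal57}, which O.~Loos \cite{Loo71} extended to finite-dimensional Lie algebras acting on Banach manifolds. The integration theorem of A.~Abouqateb and K.-H.~Neeb \cite{AN08} allows infinite-dimensional Lie algebras, but it assumes that all fields are complete. We prove Palais' theorem for arbitrary Banach--Lie algebras of vector fields. The proof considers the closed set of pairs $(\eta,x)$ for which the integral curve of $\eta$ through $x$ does not exist up to a given time. To this set we apply the criterion for flow invariance due to Nagumo, Bony, Brezis and Martin (cf.\ \cite{Bre70,Mar73}). For an earlier use of flow invariance in finite-dimensional Lie theory, see \cite{Mac82}. We also show that the smoothness and discreteness conditions of \cite{AN08} are automatic for such algebras on connected Banach manifolds.

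In Section~\ref{sec:finiteType} we extend Kobayashi's theorem on $G$-structures of finite type (cf.\ \cite[Th.~I.5.1]{Kob72}) to Banach manifolds. The classical reduction to $\{\1\}$-structures uses complementary subspaces, which need not exist here, so we work directly with the differential equations of the automorphisms.

In general the Lie group topology is finer than the topology induced by an orbit. This phenomenon is familiar from closed subgroups of Banach--Lie groups and from the work of J.-P.~Vigu\'e and H.~Upmeier on automorphisms of bounded domains (cf.\ \cite{Vig76} and \cite[\S7]{Upm85}). We show that it occurs for an analytic $\{\1\}$-structure on every infinite-dimensional Banach space, and we characterize when it occurs on second countable bundles. We also observe that the main theorem is false for Fr\'echet manifolds.

\tableofcontents

\section{The Automorphism Group of an Arbitrary \{1\}-structure}
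\subsection{Introduction}
Manifolds are smooth, Hausdorff and modelled on a real Banach space. We write $\calV(N)$ for the Lie algebra of smooth vector fields on a manifold $N$, and $\Fl^\xi_t\colon\calD_t(\xi)\to N$ for the flow maps of $\xi\in\calV(N)$.

A \emph{Banach--Lie algebra of vector fields} is a Lie subalgebra $\fk\subseteq\calV(N)$ with a complete norm for which all evaluations $\ev_x\colon\fk\to T_xN$ are continuous. Its bracket is then continuous (cf.\ Lemma~\ref{lem:automatic}). The set of complete fields in $\fk$ is denoted by $\fk_c$. A diffeomorphism $f$ \emph{normalizes} $\fk$ if $f_*\fk=\fk$. A subgroup $A\leq\Diff(N)$ is a \emph{Lie transformation group with Lie algebra} $\fh\subseteq\calV(N)$ if it carries a Banach--Lie group structure with Lie algebra $\fh$ and exponential map $\xi\mapsto\Fl_1^{-\xi}$ for which the action $\sigma\colon A\times N\to N$ is smooth. In this case $T\sigma(\id,x)(\xi,0)=-\xi(x)$.

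A bounded operator is a \emph{closed embedding} if it is bounded below. An \emph{immersion} is a smooth map whose tangent maps are closed embeddings; their images need not be complemented. An injective immersion $\psi\colon N\to N'$ is \emph{initial} if, for every manifold $Y$ and $1\leq r\leq\infty$, a map $h\colon Y\to N$ is $C^r$ whenever $\psi\circ h$ is. Continuity of $h$ is not assumed here.

Let $(P,M,G,q,\rho)$ be a Banach principal bundle, and let $F$ be the model space of $P$. A \emph{$\{\1\}$-structure} on $P$ is a smooth $F$-valued 1-form $\kappa$ for which every $\kappa_p$ is an isomorphism. Following \cite{Klo11}, we put
\begin{align*}
\Aut(P,\kappa)&:=\{f\in\Diff(P)\colon f^*\kappa=\kappa,\ f\circ\rho_g=\rho_g\circ f\text{ for all }g\in G\},\\
\Kill(P,\kappa)&:=\{\xi\in\calV(P)\colon\calL_\xi\kappa=0,\ (\rho_g)_*\xi=\xi\text{ for all }g\in G\}.
\end{align*}

We prove the following two theorems. The second is our main theorem.

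\begin{theorem}\label{th:palais}
Let $\fk$ be a Banach--Lie algebra of vector fields on a Banach manifold $N$.
\begin{enumerate}
\item[\rm(1)] The set $\fk_c$ is a closed Lie subalgebra of $\fk$.
\item[\rm(2)] Suppose that $N$ is connected or, more generally, that restriction to some connected component of $N$ is injective on $\fk$. Then every subgroup $A\leq\Diff(N)$ that normalizes $\fk$ and contains the flows of $\fk_c$ is a Lie transformation group with Lie algebra $\fk_c$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:main}
Let $\kappa$ be any $\{\1\}$-structure on a Banach principal bundle $P$ with connected base. Then $\Kill(P,\kappa)_c$ is a closed subalgebra of $\Kill(P,\kappa)$, and $\Aut(P,\kappa)$ is a Lie transformation group with Lie algebra $\Kill(P,\kappa)_c$. For every $p\in P$, the orbit map
$$\sigma_p\colon\Aut(P,\kappa)\to P,\quad f\mapsto f(p)$$
is an injective initial immersion with closed image. In particular, it is a local topological embedding.
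\end{theorem}

If all infinitesimal automorphisms are complete, this is the Lie group structure of \cite[Th.~2.2]{Klo11}. The theorem applies to connected manifolds with a $\{\1\}$-structure, by taking $G$ trivial, and to all Cartan connections over connected Banach manifolds. It also removes geodesic completeness from \cite[Th.~3.15]{Klo11}:

\begin{corollary}\label{cor:affine}
For every connected affine Banach manifold $(M,\nabla)$, the group $\Aut(M,\nabla)$ is a Lie transformation group whose Lie algebra consists of the complete infinitesimal affine automorphisms. For every frame $p\in\Fr(M)$, the map $f\mapsto\Fr(f)(p)$ is an injective initial immersion into $\Fr(M)$ with closed image.
\end{corollary}

The orbit maps need not be embeddings, whatever Lie group structure is chosen:

\begin{proposition}\label{prop:counter}
Every infinite-dimensional Banach space $E$ carries a real analytic $\{\1\}$-structure $\kappa$ such that all infinitesimal automorphisms are complete and the orbits of $\Aut(E,\kappa)$ are not locally connected.
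\end{proposition}

\subsection{Basic Concepts}
The lemmas of this subsection are of a standard nature. We prove them in the form needed later.

\begin{lemma}\label{lem:immersion}
Let $1\leq r\leq\infty$.
\begin{enumerate}
\item[\rm(1)] Every immersion $\psi\colon N\to N'$ is a local topological embedding. If $h\colon Y\to N$ is continuous and $\psi\circ h$ is $C^r$, then $h$ is $C^r$.
\item[\rm(2)] Let $\Lambda\colon O\to\calL(F,F')$ be a smooth family of closed embeddings. If $z\colon Y\to O$ is $C^r$, $w\colon Y\to F$ is continuous and $\Lambda(z)w$ is $C^r$, then $w$ is $C^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We work in charts. By the mean value inequality, on a small ball we have $\|\psi(a)-\psi(b)\|\geq c\|a-b\|$ and $\|d\psi(a)v\|\geq c\|v\|$ with $c>0$. This gives the first claim.

Put $g:=\psi\circ h$ and $\Delta(v):=h(y+v)-h(y)$. Then $\Delta(v)=O(\|v\|)$, so that
$$d\psi(h(y))\Delta(v)=dg(y)v+o(\|v\|).$$
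Since $d\psi(h(y))$ has closed image, it follows that $dg(y)=d\psi(h(y))L(y)$ with a bounded operator $L(y)$, and that $\Delta(v)=L(y)v+o(\|v\|)$. The estimate
$$c\|L(y')-L(y)\|\leq\|dg(y')-d\psi(h(y'))L(y)\|$$
shows that $h$ is $C^1$. The map $(a,L)\mapsto(\psi(a),d\psi(a)L)$ is again an immersion, because its derivative is triangular with closed embeddings on the diagonal. It sends $(h,dh)$ to $(g,dg)$, so the claim follows by induction on $r$.

(2) Apply (1) to the immersion $(z,w)\mapsto(z,\Lambda(z)w)$.
\end{proof}

For a subset $\calC$ of a manifold $Z$ and $z\in\calC$, the \emph{contingent cone} $K_z\calC$ consists of all $w\in T_zZ$ that satisfy, in a chart,
$$\liminf_{t\downarrow0}\ t^{-1}\dist(z+tw,\calC)=0.$$
This condition is independent of the chart. The cone is closed, since the left-hand side is Lipschitz in $w$.

\begin{lemma}[{cf.\ \cite{Bre70,Mar73}}]\label{lem:invariance}
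Let $\calC\subseteq Z$ be closed, and let $X\in\calV(Z)$ satisfy $X(z)\in K_z\calC$ for all $z\in\calC$. Then, for each $z\in\calC$, we have $\Fl^X_t(z)\in\calC$ for all sufficiently small $t>0$.
\end{lemma}
\begin{proof}
We use an ordering argument as in \cite{BB76}. We may assume $X(z)\neq0$. By the straightening theorem there is a chart in which $z=0$ and $X$ is a constant unit vector $e$. Let the range of the chart contain the closed ball $B$ of radius $3\delta$ about $0$. Fix $0<T\leq\delta$ and $0<\varepsilon<1$, and order the complete metric space $[0,T]\times(\calC\cap B)$ by
$$(t,a)\preceq(t',a')\quad:\Longleftrightarrow\quad\|a'-a-(t'-t)e\|\leq\varepsilon(t'-t).$$
This relation implies $\|a'-a\|\leq2(t'-t)$. Hence every chain is a Cauchy net, and its limit is an upper bound. By Zorn's lemma there is a maximal element $(t,a)\succeq(0,0)$. We have $\|a\|\leq2\delta$ and $e\in K_a\calC$, so maximality forces $t=T$. Thus $\dist(Te,\calC\cap B)\leq\varepsilon T$. Letting $\varepsilon\to0$ gives $Te\in\calC$.
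\end{proof}

\begin{lemma}\label{lem:automatic}
Let $\fk$ be a Banach--Lie algebra of vector fields on a manifold $N$ with model space $E$.
\begin{enumerate}
\item[\rm(1)] In every chart, the operators $T_l(x)\colon\fk\to\calL^l(E,E)$, $\xi\mapsto d^l\xi(x)$ are bounded and depend smoothly on $x$ in the operator norm. In particular, the evaluation map $\fk\times N\to TN$ is smooth.
\item[\rm(2)] The bracket of $\fk$ is continuous. If $f\in\Diff(N)$ normalizes $\fk$, then $f_*$ is bounded on $\fk$.
\item[\rm(3)] For $\xi\in\fk_c$, the maps $\Fl^\xi_t$ normalize $\fk$, and $(\Fl^\xi_t)_*=e^{-t\ad\xi}$ on $\fk$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operators $T_0(x)$ are bounded by assumption. Suppose that all $T_l(x)$ are bounded. For $v\in E$, the map $\xi\mapsto d^{l+1}\xi(x)(v,\cdots)$ is the pointwise limit of $n(T_l(x+v/n)-T_l(x))$, so it is bounded by the Banach--Steinhaus theorem. Hence $T_{l+1}(x)$ has closed graph and is bounded. By uniform boundedness, each $T_l$ is bounded along convergent sequences and thus locally bounded. Taylor's formula now gives, locally,
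$$\|T_l(x+v)-T_l(x)-T_{l+1}(x)(v)\|\leq C\|v\|^2.$$
So every $T_l$ is differentiable with derivative $T_{l+1}$.

(2) By (1), the maps $\eta\mapsto[\xi,\eta](x)$ and $\eta\mapsto(f_*\eta)(x)$ are continuous. Hence $\ad\xi$ and $f_*$ have closed graphs. A separately continuous bilinear map of Banach spaces is continuous.

(3) For $\eta\in\fk$ and $\eta_t:=e^{-t\ad\xi}\eta$, we have pointwise
$$\frac d{dt}(\Fl^\xi_t)^*\eta_t=(\Fl^\xi_t)^*\big([\xi,\eta_t]+\dot\eta_t\big)=0.$$
Therefore $\eta_t=(\Fl^\xi_t)_*\eta$.
\end{proof}

\begin{theorem}[{\cite{AN08}; cf.\ \cite[Th.~2.11]{Klo11}}]\label{th:AN}
Let $\fh\subseteq\calV(N)$ be a Banach--Lie algebra of complete vector fields whose evaluation map $\fh\times N\to TN$ is smooth. If $0$ is isolated in $\{\xi\in\fh\colon\Fl^\xi_1=\id_N\}$, then the group generated by the flows of $\fh$ is a Lie transformation group with Lie algebra $\fh$.
\end{theorem}

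\subsection{The Banach--Lie Algebra of the Complete Vector Fields}
Let $\fk$ be a Banach--Lie algebra of vector fields on $N$, and put $Z:=\fk\times N$. For $s\in\RR$, consider
$$\calC_s:=\{(\eta,x)\in Z\colon x\notin\calD_s(\eta)\}.$$
The complement of $\calC_s$ is the domain of the time-$s$ flow of the smooth vector field $(\eta,x)\mapsto(0,\eta(x))$ on $Z$. Hence $\calC_s$ is closed. If $f\in\Diff(N)$ normalizes $\fk$, then the map
$$\widehat f\colon Z\to Z,\quad(\eta,x)\mapsto(f_*\eta,f(x))$$
preserves every $\calC_s$, because $f$ carries the maximal integral curves of $\eta$ to those of $f_*\eta$. To $\xi\in\fk$ we associate the smooth vector field
$$\widehat\xi(\eta,x):=(-[\xi,\eta],\xi(x))$$
on $Z$. The next proposition expresses completeness as a tangency condition.

\begin{proposition}\label{prop:criterion}
For $\xi\in\fk$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\xi$ is complete.
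\item[\rm(b)] There are diffeomorphisms $f_t$, $|t|<\varepsilon$, normalizing $\fk$, with $f_0=\id_N$ and $\frac d{dt}\big|_{t=0}\widehat f_t(z)=\widehat\xi(z)$ for all $z\in Z$.
\item[\rm(c)] $\pm\widehat\xi(z)\in K_z\calC_s$ for all $s\in\RR$ and $z\in\calC_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b): Take $f_t=\Fl^\xi_t$ and use Lemma~\ref{lem:automatic}(3).

(b)$\Rightarrow$(c): For $z\in\calC_s$, the curves $t\mapsto\widehat f_{\pm t}(z)$ lie in $\calC_s$.

(c)$\Rightarrow$(a): Let $\gamma\colon{]a,b[}\to N$ be a maximal integral curve of $\xi$, with $a<0<b$, and suppose that $a$ is finite. Then $(\xi,\gamma(0))\in\calC_a$. Since $[\xi,\xi]=0$, the curve $t\mapsto(\xi,\gamma(t))$ is an integral curve of $\widehat\xi$. Lemma~\ref{lem:invariance} gives $(\xi,\gamma(t))\in\calC_a$ for small $t>0$. But the integral curve of $\xi$ starting at $\gamma(t)$ is defined on ${]a-t,b-t[}$, and this interval contains $a$. This contradiction shows $a=-\infty$. The same argument for $-\xi$ gives $b=\infty$.
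\end{proof}

The discreteness condition of Theorem~\ref{th:AN} follows from the averaging argument familiar from Bochner's linearization theorem.

\begin{lemma}\label{lem:discrete}
Let $x_0\in N$. There is an $\varepsilon>0$ such that every $\xi\in\fk_c$ with $\|\xi\|<\varepsilon$ and $\Fl^\xi_1=\id_N$ vanishes on the connected component of $x_0$.
\end{lemma}
\begin{proof}
Let $\Fl^\xi_1=\id_N$. Suppose that the curve $\Fl^\xi_t(x)$, $0\leq t\leq1$, lies in a chart in which
\begin{equation}\label{eq:half}
\|d\Fl^\xi_t(x)-\id\|\leq\tfrac12\qquad(0\leq t\leq1).
\end{equation}
Then $0=\Fl^\xi_1(x)-x=\int_0^1d\Fl^\xi_t(x)\,\xi(x)\,dt$ implies $\xi(x)=0$.

The map $(\eta,x)\mapsto\Fl^\eta_1(x)$ is smooth near $(0,x_0)$, and $\Fl^\xi_t=\Fl^{t\xi}_1$. Hence there is an $\varepsilon>0$ such that \eqref{eq:half} holds for $\|\xi\|<\varepsilon$ and all $x$ near $x_0$. For such $\xi$, the interior $U$ of the zero set of $\xi$ contains $x_0$. If $y\in\overline U$, then $\Fl^\xi_t(y)=y$ and $T_y\Fl^\xi_t=\id$ for all $t$, by continuity. As $[0,1]$ is compact, \eqref{eq:half} holds in a chart at $y$ for all $x$ near $y$. Thus $y\in U$, and $U$ is open and closed.
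\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:palais}]
(1) For fixed $z$, the map $\xi\mapsto\widehat\xi(z)$ is continuous, and contingent cones are closed. So $\fk_c$ is closed by condition (c) of Proposition~\ref{prop:criterion}. It is clearly stable under scalar multiplication. For $\xi,\zeta\in\fk_c$, the maps $f_t:=\Fl^\xi_t\circ\Fl^\zeta_t$ satisfy condition (b) for $\xi+\zeta$. Hence $\fk_c$ is a closed linear subspace. It contains the curve $e^{-t\ad\xi}\zeta=(\Fl^\xi_t)_*\zeta$, and therefore also its derivative $-[\xi,\zeta]$ at $t=0$.

(2) By (1) and Lemmas~\ref{lem:automatic} and~\ref{lem:discrete}, Theorem~\ref{th:AN} applies to $\fk_c$. Let $A_0\leq A$ be the resulting Lie transformation group. For $f\in A$, the operator $f_*$ restricts to a bounded automorphism of $\fk_c$, and $f\exp(\xi)f^{-1}=\exp(f_*\xi)$. So $A_0$ is normal in $A$, and conjugation by $f$ is smooth on $A_0$. Consequently $A$ has a unique Lie group structure in which $A_0$ is an open Lie subgroup (cf.\ \cite[Cor.~II.2.3]{Nee06}). The action is smooth on $A_0\times N$ and hence, by translation, on $A\times N$.
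\end{proof}

\subsection{Differentiable Families of Diffeomorphisms}
Let $J^k(N)$ be the manifold of $k$-jets $j^k_xf$ of local diffeomorphisms of $N$, and let $J^k_x(N)$ be the submanifold of jets with source $x$. Thus $J^0_x(N)=N$. In a chart, the jet of a vector field is $j^k_x\xi=(\xi(x),\dots,d^k\xi(x))$.

We call $h\colon Y\to\Diff(N)$ a \emph{$C^r$-family} if $(y,x)\mapsto j^l_xh(y)$ is $C^r$ on $Y\times N$ for every $l\geq0$. For a $C^1$-family $(f_t)_{|t|<\varepsilon}$ with $f_0=\id_N$, Schwarz's theorem shows that $\partial_t$ commutes with all derivatives in $x$. In particular, its \emph{velocity} $\frac d{dt}\big|_{t=0}f_t$ is a smooth vector field.

\begin{proposition}\label{prop:families}
In the situation of Theorem~\ref{th:palais}{\rm(2)}, assume:
\begin{enumerate}
\item[\rm(i)] The map $\xi\mapsto j^k_{x_0}\xi$ is a closed embedding of $\fk$, for some $k\geq0$ and $x_0\in N$.
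\item[\rm(ii)] The velocity of every $C^1$-family $(f_t)$ in $A$ with $f_0=\id_N$ belongs to $\fk$.
\end{enumerate}
Then $\psi\colon A\to J^k_{x_0}(N)$, $f\mapsto j^k_{x_0}f$ is an immersion, and every $C^r$-family $h\colon Y\to A$ with $r\geq1$ is a $C^r$-map.
\end{proposition}
\begin{proof}
The map $\psi$ is smooth because the action is, and $T_{\id}\psi(\xi)=-j^k_{x_0}\xi$. Moreover $\psi$ intertwines the left translations of $A$ with diffeomorphisms of $J^k_{x_0}(N)$. So $\psi$ is an immersion by (i).

We next show that the velocity $\xi$ in (ii) is complete. For $\eta\in\fk$, the jet $j^k_{x_0}(f_t^*\eta)$ is obtained from $j^k_{f_t(x_0)}\eta$ by a linear operator that depends smoothly on $j^{k+1}_{x_0}f_t$. By Lemma~\ref{lem:automatic}(1), the curve $t\mapsto j^k_{x_0}\circ f_t^*$ is therefore differentiable at $0$ in the operator norm. Its derivative is $j^k_{x_0}\circ\ad\xi$. Now (i) gives $f_t^*=\id+t\ad\xi+o(t)$ in $\calL(\fk,\fk)$, and hence $(f_t)_*=\id-t\ad\xi+o(t)$. So $\xi\in\fk_c$ by Proposition~\ref{prop:criterion}.

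Let $h$ be a $C^r$-family. By Lemma~\ref{lem:immersion}(1), it suffices to prove that $h$ is continuous at any given point. We may assume that this point is the center $0$ of a small ball $Y$ and that $h(0)=\id_N$. Let $\beta_y(v)\in\fk_c$ be the velocity of $t\mapsto h(y)^{-1}\circ h(y+tv)$, that is,
$$\beta_y(v)(x)=(T_xh(y))^{-1}\,\frac d{dt}\Big|_{t=0}h(y+tv)(x).$$
Its $k$-jet at $x_0$ is given by a bounded operator in $v$ that depends continuously on $y$. By (i), the same holds for $\beta_y$. In particular, we may assume $\|\beta_y(v)\|\leq C\|v\|$.

For small $y$, put $\xi_t:=\beta_{ty}(y)$. Let $b_y\colon[0,1]\to A$ solve the right invariant equation $b_y'(t)=\xi_t\cdot b_y(t)$ with $b_y(0)=\id_N$. Since $\|\xi_t\|\leq C\|y\|$, the Picard--Lindel\"of theorem in a chart of $A$ shows that $b_y$ exists and that $b_y(1)\to\id_N$ as $y\to0$. The curve $x_t:=b_y(t)(x)$ satisfies $\dot x_t=-\xi_t(x_t)$, so
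$$\frac d{dt}\,h(ty)(x_t)=Th(ty)\big(\xi_t(x_t)+\dot x_t\big)=0.$$
Thus $h(y)=b_y(1)^{-1}$, which tends to $\id_N$ in $A$.
\end{proof}

\subsection{Proof of the Main Theorem}
Put $A:=\Aut(P,\kappa)$ and $\fk:=\Kill(P,\kappa)$. For $v\in F$, let $\eta_v:=\kappa^{-1}(v)\in\calV(P)$. Let $S$ be the set of finite compositions of maps $\Fl^{\eta_v}_t$ and $\rho_g$, each with its natural open domain. We use the following facts from \cite[Prop.~2.1, Sec.~2.3 and Lem.~2.19]{Klo11}. None of them requires completeness.
\begin{enumerate}
\item[(K1)] For each $p\in P$, the map $\varphi_p(v):=\Fl^{\eta_v}_1(p)$ is a diffeomorphism from a neighborhood of $0\in F$ onto a neighborhood of $p$. Every point of $P$ has the form $s(p)$ with $s\in S$.
\item[(K2)] A diffeomorphism $f$ lies in $A$ if and only if, for all $s\in S$, it maps the domain of $s$ into itself and satisfies $f\circ s=s\circ f$ there. A vector field $\xi\in\calV(P)$ lies in $\fk$ if and only if $\xi\circ s=Ts\circ\xi$ for all $s\in S$.
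\item[(K3)] The set $\fk$ is a Lie subalgebra of $\calV(P)$ and has a complete norm for which every $\ev_p$ is a closed embedding.
\end{enumerate}

\begin{lemma}\label{lem:symmetric}
If $f_n\in A$ and $f_n(p)\to p'$, then $f_n^{-1}(p')\to p$.
\end{lemma}
\begin{proof}
For large $n$, write $f_n(p)=\varphi_{p'}(v_n)$ with $v_n\to0$. By (K2),
$$f_n(\varphi_p(-v_n))=\Fl^{\eta_{v_n}}_{-1}(f_n(p))=p'.$$
Hence $f_n^{-1}(p')=\varphi_p(-v_n)\to p$.
\end{proof}

\begin{proposition}\label{prop:closed}
The orbits of $A$ in $P$ are closed.
\end{proposition}
\begin{proof}
Let $p'\in\overline{A.p}$. By Lemma~\ref{lem:symmetric}, we also have $p\in\overline{A.p'}$. Therefore an $A$-invariant open set contains $p$ if and only if it contains $p'$. By (K2), this applies to the domain of any $s\in S$. It also applies to the set where two maps $s_1,s_2\in S$ are both defined and have different values. Thus $s(p)$ is defined exactly when $s(p')$ is, and
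$$s_1(p)=s_2(p)\quad\Longleftrightarrow\quad s_1(p')=s_2(p').$$
By (K1), the formula $f(s(p)):=s(p')$ consequently defines a bijection $f$ of $P$ with $f(p)=p'$.

If $x=s(p)$ lies in the domain of $s'\in S$, then $s'\circ s$ is defined at $p$ and hence at $p'$. So $s'$ is defined at $f(x)$, and $f(s'(x))=s'(f(x))$. In particular, $f\circ\varphi_x=\varphi_{f(x)}$ near $0$, which shows that $f$ is a diffeomorphism. By (K2), $f\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The group $A$ normalizes $\fk$ and contains the flows of $\fk_c$. By (K3), Theorem~\ref{th:palais} applies and gives the Lie group structure. The orbit map $\sigma_p$ is injective because $f(s(p))=s(f(p))$ for $f\in A$ and $s\in S$. Its image is closed by Proposition~\ref{prop:closed}.

We apply Proposition~\ref{prop:families} with $k=0$ and $x_0=p$. Condition (i) is (K3). Differentiating $f_t\circ s=s\circ f_t$ at $t=0$ and using (K2) gives (ii). So $\sigma_p$ is an immersion.

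Finally, let $h\colon Y\to A$ be a map for which $c:=\sigma_p\circ h$ is $C^r$. For any point $x=s(p)$ of $P$, we have
$$h(y)(\varphi_x(v))=\Fl^{\eta_v}_1\big(s(c(y))\big).$$
The right-hand side is a smooth function of $(v,c(y))$. Hence $h$ is a $C^r$-family, and Proposition~\ref{prop:families} shows that it is a $C^r$-map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Let $\kappa$ be the $\{\1\}$-structure on $\Fr(M)$ formed by the soldering form and the connection form. By \cite[Prop.~3.5, Prop.~3.11 and Lem.~3.6]{Klo11}, the map $f\mapsto\Fr(f)$ identifies $\Aut(M,\nabla)$ with $\Aut(\Fr(M),\kappa)$, the natural lift $\xi\mapsto\overline\xi$ identifies the Lie algebras of infinitesimal automorphisms, and $\Fl^{\overline\xi}_t=\Fr(\Fl^\xi_t)$, with equality of domains. So $\xi$ is complete if and only if $\overline\xi$ is. Now apply Theorem~\ref{th:main}. The action on $M$ is smooth because $\Fr(M)\to M$ has smooth local sections.
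\end{proof}

\subsection{Sharpness of the Main Theorem}
Closed subgroups of Banach spaces that are not locally connected are well known (cf.\ \cite{ADG94}). We realize one as the period group of an analytic function.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Write $E=E_0\times\RR$, with coordinates $(x,t)$. By the Hahn--Banach theorem there are $e_n\in E_0$ and $\lambda_n\in E_0'$, $n\geq1$, with $\lambda_m(e_n)=\delta_{mn}$. After rescaling we have $e_n\to0$. The series
$$u(x):=\sum_{n=1}^\infty2^{-n}e^{-\|\lambda_n\|^2}\big(1-\cos2\pi\lambda_n(x)\big)$$
converges uniformly on bounded subsets of the complexification of $E_0$. So $u$ is real analytic, and it is bounded on $E_0$. Its zero set and its period group both equal
$$D:=\{a\in E_0\colon\lambda_n(a)\in\ZZ\text{ for all }n\}.$$
Put $\kappa:=(dx,e^{u(x)}dt)$.

An automorphism $f=(f_1,f_2)$ satisfies $f_1=x+a$ for some $a\in E_0$, and $df_2=e^{u(x)-u(x+a)}dt$. Thus $f_2$ does not depend on $x$, and $u(x)-u(x+a)$ is constant. As $u$ is bounded, this constant is $0$. So $\Aut(E,\kappa)$ is the group of translations by $D\times\RR$.

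Likewise, an infinitesimal automorphism $(\xi_1,\xi_2)$ satisfies $\xi_1=a$ and $d\xi_2=-du(x)(a)\,dt$. Hence $du(x)(a)$ is constant, and it vanishes because $u$ is bounded. All infinitesimal automorphisms are therefore constant, and thus complete.

The orbits are the cosets of $D\times\RR$. The continuous integer-valued function $\lambda_n$ on $D$ separates $e_n$ from $0$. Since $e_n\to0$, the orbits are not locally connected.
\end{proof}

For second countable bundles, the number of components is the only obstruction.

\begin{proposition}
In Theorem~\ref{th:main}, let $P$ be second countable. Then $\sigma_p$ is a topological embedding if and only if the Lie group $A=\Aut(P,\kappa)$ has at most countably many connected components.
\end{proposition}
\begin{proof}
If $\sigma_p$ is an embedding, then $A$ is second countable and has at most countably many components. Conversely, if $A$ has at most countably many components, then it is a Polish group, since its Lie algebra is separable.

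Let $A'$ be the same group with the topology induced by $\sigma_p$. Suppose that $f_n\to f$ and $g_n\to g$ in $A'$. Write $g(p)=s(p)$ and $g_n(p)=\varphi_{s(p)}(v_n)$ with $v_n\to0$. Then
$$f_n(g_n(p))=\Fl_1^{\eta_{v_n}}\big(s(f_n(p))\big)\to s(f(p))=f(g(p)).$$
So multiplication is continuous. Inversion is continuous at the identity by Lemma~\ref{lem:symmetric}. Thus $A'$ is a second countable Hausdorff group, and hence metrizable. It is locally completely metrizable by Proposition~\ref{prop:closed}, and hence Polish. The open mapping theorem for Polish groups shows that the identity map $A\to A'$ is a homeomorphism.
\end{proof}

\begin{example}
Every closed subgroup $H$ of a connected Banach--Lie group $L$ is an automorphism group as in Theorem~\ref{th:main}. Let $\kappa$ be the left Maurer--Cartan form of $L\times\RR^2$, restricted to the connected open set
$$M:=(L\times\RR^2)\setminus(H\times\{0\}).$$
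The automorphisms are the left translations that preserve $M$, so $\Aut(M,\kappa)=H$. All right invariant vector fields are infinitesimal automorphisms, and the nonzero ones in the direction of $\RR^2$ are incomplete.

Take the classical example in which $H$ is the group of integer-valued functions in $L=L^1[0,1]$. It contains no line, so its Lie group structure is discrete. Yet the characteristic functions of the intervals $[0,t]$ form a Lipschitz curve in $H$. Thus the initial property does not extend from $C^1$-maps to Lipschitz maps.
\end{example}

\begin{example}
Theorem~\ref{th:main} fails for Fr\'echet manifolds. On the open half-space $P:=\{u\in\RR[[z]]\colon u'(0)>0\}$ in the space of formal power series, consider the Gelfand--Kazhdan form $\kappa_u(w):=w/u'$. Every increasing diffeomorphism $f$ of $\RR$ acts on $P$ by $u\mapsto f\circ u$, using the Taylor series of $f$ at $u(0)$. This action preserves $\kappa$ by the chain rule. A vector field $a(x)\partial_x$ induces the field $u\mapsto a\circ u$, which projects to it under $u\mapsto u(0)$. The fields induced by $x^2\sin^2x\,\partial_x$ and $x^2\cos^2x\,\partial_x$ generate one-parameter groups of automorphisms. Their sum does not, since $x^2\partial_x$ is incomplete.
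\end{example}

\section{The Automorphism Group of a $G$-structure of Finite Type}\label{sec:finiteType}
In this section $M$ is a connected manifold with model space $E$. We show that the infinitesimal automorphisms of a structure of finite type form a Banach--Lie algebra, and that an automorphism is controlled by a single jet. Theorem~\ref{th:palais} and Proposition~\ref{prop:families} then give the counterpart of Theorem~\ref{th:main}.

\subsection{$G$-structures of Finite Type}
Let $G\leq\GL(E)$ be a norm closed subgroup, with Lie algebra $\fg:=\{X\in\gl(E)\colon e^{\RR X}\subseteq G\}$. This is a closed subalgebra, and we write $\pi\colon\gl(E)\to\gl(E)/\fg$ for the quotient map. Recall that a $C^1$-curve $a$ in $\GL(E)$ starting in $G$ stays in $G$ if and only if $\pi(a'a^{-1})=0$, or equivalently $\pi(a^{-1}a')=0$. One direction follows from $e^{ta'(0)}=\lim_na(t/n)^n$ for $a(0)=\id_E$, and the other from product integration.

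A \emph{$G$-structure} is a subset $Q\subseteq\Fr(M)$ that locally has the form $\bigcup_xu(x)G$, where $u$ is a smooth local section of $\Fr(M)$. It is closed in $\Fr(M)$. Let $\Aut(Q)$ be the group of diffeomorphisms $f$ with $\Fr(f)(Q)=Q$, and let $\Kill(Q)$ be the set of smooth vector fields whose local flows preserve $Q$.

We write $\calL_s^l(E,E)$ for the space of bounded symmetric $l$-linear maps.

\begin{definition}
Let $k\geq1$. We say that $G$ and its $G$-structures are \emph{of finite type $\leq k$} if
$$\Sigma_k\colon\calL^{k+1}_s(E,E)\to\calL^k(E,\gl(E)/\fg),\quad\Sigma_k(\mu)(v_1,\dots,v_k):=\pi\big(\mu(v_1,\dots,v_k,\cdot)\big)$$
is a closed embedding.
\end{definition}

The kernel of $\Sigma_k$ is the prolongation $\fg^{(k)}$. So for $\dim E<\infty$ this is the usual condition $\fg^{(k)}=0$. Example~\ref{ex:range} will show that injectivity alone is too weak in infinite dimensions. Fixing one argument of $\mu$ shows that type $\leq k$ implies type $\leq k+1$.

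From now on, $Q$ is a $G$-structure of finite type $\leq k$. In a chart with range $V\subseteq E$, a local section as above is a smooth map $u\colon V\to\GL(E)$. We put
$$\Sigma(x)(\mu)(v_1,\dots,v_k):=\pi\big(u(x)^{-1}\circ\mu(v_1,\dots,v_k,\cdot)\circ u(x)\big).$$
The operator $\Sigma(x)$ arises from $\Sigma_k$ by composition with isomorphisms on both sides. So $\Sigma$ is a smooth family of closed embeddings.

\subsection{Infinitesimal Automorphisms}
\begin{proposition}\label{prop:KillQ}
The set $\Kill(Q)$ is a Banach--Lie algebra of vector fields, with a norm for which all maps $\xi\mapsto j^k_x\xi$ are closed embeddings. It contains the velocity of every $C^1$-family $(f_t)$ in $\Aut(Q)$ with $f_0=\id_M$.
\end{proposition}
\begin{proof}
In a chart, put $D\xi:=u^{-1}\circ(d\xi\circ u-du(\xi))$. For a family $f_t$ with $f_0=\id$ and velocity $\xi$, consider
$$a_t(x):=u(f_t(x))^{-1}\circ df_t(x)\circ u(x).$$
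Then $a_0(x)=\id_E$ and $\dot a_0(x)=D\xi(x)$. If $f_t=\Fl^\xi_t$, then moreover $\dot a_t(x)a_t(x)^{-1}=D\xi(f_t(x))$. It follows that $\xi\in\Kill(Q)$ if and only if
\begin{equation}\label{eq:killing}
\pi(D\xi)=0
\end{equation}
in all charts. The statement on velocities follows as well. Equation \eqref{eq:killing} is linear. For $\xi,\eta\in\Kill(Q)$ it is satisfied by $(\Fl^\xi_t)^*\eta$, and thus by the derivative $[\xi,\eta]$ at $t=0$. So $\Kill(Q)$ is a Lie algebra.

Differentiating \eqref{eq:killing} $k$ times gives
\begin{equation}\label{eq:prolonged}
\Sigma(x)\big(d^{k+1}\xi(x)\big)=R(x)(j^k_x\xi)
\end{equation}
with a smooth operator-valued map $R$. Hence $\|d^{k+1}\xi(x)\|\leq C\|j^k_x\xi\|$ on a small ball $B$. Gronwall's inequality along segments yields
$$\sup_{x'\in B}\|j^{k+1}_{x'}\xi\|\leq C'\|j^k_x\xi\|\qquad(x\in B,\ \xi\in\Kill(Q)).$$
As $M$ is connected, all the seminorms $\|j^k_x\xi\|$, $x\in M$, are equivalent, and so they are norms. A Cauchy sequence converges locally uniformly, with $k+1$ derivatives, to a $C^{k+1}$-field $\xi$ satisfying \eqref{eq:killing} and \eqref{eq:prolonged}. If $\xi$ is $C^{k+r}$ with $r\geq1$, then $d^{k+1}\xi$ is $C^r$ by \eqref{eq:prolonged} and Lemma~\ref{lem:immersion}(2). So $\xi$ is smooth and lies in $\Kill(Q)$.
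\end{proof}

\subsection{Jets of Automorphisms}
Consider two charts with ranges $V,\widetilde V$ and local sections $u,\widetilde u$. Wherever $f\in\Aut(Q)$ is represented in these charts, the map $a(x):=\widetilde u(f(x))^{-1}\circ df(x)\circ u(x)$ takes values in $G$. Thus $\pi(a^{-1}da)=0$. Differentiating this equation $k-1$ times gives
$$\Sigma(x)\big(df(x)^{-1}\circ d^{k+1}f(x)\big)=\Phi_0(j^k_xf),$$
where $\Phi_0$ is smooth and independent of $f$.

We rewrite this as a system of first order. The two charts identify an open subset of $J^k(M)$ with $V\times\Omega$, where $\Omega$ is the open subset of $W:=\prod_{i=0}^k\calL^i_s(E,E)$ given by $z_0\in\widetilde V$ and $z_1\in\GL(E)$. For $L=(L_0,\dots,L_k)\in\calL(E,W)$, let $L_k^s$ be the symmetrization of the $(k+1)$-linear map $L_k$, and put
\begin{align*}
\Lambda(x,z)L&:=\big(L_0,\dots,L_{k-1},\ L_k-L_k^s,\ \Sigma(x)(z_1^{-1}\circ L_k^s)\big),\\
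\Phi(x,z)&:=\big(z_1,\dots,z_k,\ 0,\ \Phi_0(x,z)\big).
\end{align*}
Then $\Lambda$ is a smooth family of closed embeddings, and $Z_f:=(f,df,\dots,d^kf)$ satisfies
\begin{equation}\label{eq:system}
\Lambda(x,Z_f(x))\,dZ_f(x)=\Phi(x,Z_f(x)).
\end{equation}

\begin{lemma}\label{lem:local}
Every jet $\zeta\in J^k(M)$ has a neighborhood $\calU=B\times B'\subseteq V\times\Omega$, a product of open balls, such that the following holds for
$$\calF:=\{f\in\Aut(Q)\colon j^k_xf\in\calU\text{ for some }x\in B\},$$
with a constant $C$ and a closed ball $B''\subseteq\Omega$.
\begin{enumerate}
\item[\rm(1)] For $f\in\calF$, the map $Z_f$ is defined on all of $B$ and takes values in $B''$.
\item[\rm(2)] $\|Z_f-Z_g\|_{C^1(B)}\leq C\|Z_f(x)-Z_g(x)\|$ for all $f,g\in\calF$ and $x\in B$.
\item[\rm(3)] Let $h\colon Y\to\calF$ and $r\geq1$. If $y\mapsto Z_{h(y)}(x_1)$ is $C^r$ for one $x_1\in B$, then $(y,x)\mapsto j^{k+1}_xh(y)$ is $C^r$ on $Y\times B$.
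\end{enumerate}
\end{lemma}
\begin{proof}
All balls are centered at the coordinates of $\zeta$. Choose $B$, and $B''$ of radius $3\delta$, so small that on $B\times B''$ the maps $\Lambda$ and $\Phi$ are bounded and Lipschitz and $\Lambda$ is uniformly bounded below. By \eqref{eq:system} there is a $C_1>0$ with
$$\|dZ_f\|\leq C_1\quad\text{and}\quad\|dZ_f-dZ_g\|\leq C_1\|Z_f-Z_g\|$$
at all points of $B$ where $Z_f$ and $Z_g$ lie in $B''$. Shrink $B$ to diameter at most $\delta/C_1$, and let $B'$ have radius $\delta$.

Follow $Z_f$ along a segment in $B$, starting at a point where it lies in $B'$. On any initial interval on which it stays in $B''$, it is Lipschitz and moves by at most $\delta$. It therefore has a limit in the interior of $B''$ at the end of that interval. This limit represents the jet of $f$ there, since $J^k(M)$ is Hausdorff. Hence $Z_f$ never leaves $B''$, which proves (1). Gronwall's inequality gives (2).

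For (3), put $c_x(t):=x_1+t(x-x_1)$. On $B\times C([0,1],\Omega)\times C([0,1],\calL(E,W))$, define the smooth map
$$\Psi(x,z,L):=\Big(x,\ \ z-\int_0^{\bullet}L(t)(x-x_1)\,dt,\ \ \Lambda(c_x,z)L-\Phi(c_x,z)\Big),$$
whose last two components are continuous curves. Suppose that its derivative at a fixed point sends $(\dot x,\dot z,\dot L)$ to $w$. Then $\|\dot x\|\leq\|w\|$ and, with a constant $C_2$ depending only on the point,
$$\|\dot L(t)\|\leq C_2\big(\|w\|+\|\dot z(t)\|\big),\qquad\|\dot z(t)\|\leq C_2\Big(\|w\|+\int_0^t\|\dot L(s)\|\,ds\Big).$$
By Gronwall's inequality, $\Psi$ is an immersion. The map
$$(y,x)\mapsto\big(x,\ Z_{h(y)}\circ c_x,\ (dZ_{h(y)})\circ c_x\big)$$
is continuous by (2). Its composition with $\Psi$ is the $C^r$-map $(y,x)\mapsto(x,Z_{h(y)}(x_1),0)$. So it is $C^r$ by Lemma~\ref{lem:immersion}(1), and evaluation at $t=1$ proves (3).
\end{proof}

\begin{proposition}\label{prop:jets}
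For $x_0\in M$, the map $\psi\colon\Aut(Q)\to J^k_{x_0}(M)$, $f\mapsto j^k_{x_0}f$ is injective and has closed image. If $h\colon Y\to\Aut(Q)$ is a map for which $\psi\circ h$ is $C^r$, $r\geq1$, then $h$ is a $C^r$-family.
\end{proposition}
\begin{proof}
For $f,g\in\Aut(Q)$, the set $\{x\colon j^k_xf=j^k_xg\}$ is closed, and it is open by Lemma~\ref{lem:local}(2). So $\psi$ is injective.

Let $\psi\circ h$ be $C^r$, and fix $y_0\in Y$. Let $U$ be the set of all $x$ for which $y\mapsto j^k_xh(y)$ is $C^r$ near $y_0$. It contains $x_0$. Given $x\in\overline U$, apply Lemma~\ref{lem:local} to $\zeta=j^k_xh(y_0)$, and choose $x_1\in U$ with $j^k_{x_1}h(y_0)\in\calU$. Then $h(y)\in\calF$ for $y$ near $y_0$. By part (3) of the lemma, $(y,x')\mapsto j^{k+1}_{x'}h(y)$ is $C^r$ near $(y_0,x)$. Hence $U$ is open and closed, so $U=M$, and this map is $C^r$ on $Y\times M$. Since $Q$ is also of type $\leq k+1$, induction shows that $h$ is a $C^r$-family.

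Finally, suppose that $\psi(f_n)$ converges in $J^k_{x_0}(M)$. Now let $U$ be the set of all $x$ for which $j^k_xf_n$ converges in $J^k_x(M)$. Apply Lemma~\ref{lem:local}(1),(2) to the limit jets. It follows that $U$ is open and that $f_n$ converges on $U$, locally uniformly with $k+1$ derivatives, to a map $f\colon U\to M$ with invertible derivative. This map satisfies \eqref{eq:system}, so it is smooth by Lemma~\ref{lem:immersion}(2) and induction. For $x\in U$, the quantitative inverse function theorem gives $f_n^{-1}(f(x))\to x$, and consequently
\begin{equation}\label{eq:inverse}
j^k_{f(x)}(f_n^{-1})\to(j^k_xf)^{-1}.
\end{equation}

We show that $U$ is closed. Given $x\in\overline U$, apply Lemma~\ref{lem:local} to $\zeta=j^k_x\id$, and choose $x_1\in U$ with $j^k_{x_1}\id\in\calU$. By \eqref{eq:inverse} we can fix $m$ with $j^k_{x_1}(f_m^{-1}\circ f)\in\calU$. The jets of $g_n:=f_m^{-1}\circ f_n$ at $x_1$ converge to this element of $\calU$. So $g_n\in\calF$ for large $n$, and $Z_{g_n}(x)$ converges in $B''$ by Lemma~\ref{lem:local}(1),(2). Composing with $f_m$ gives $x\in U$.

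Thus $U=M$. By \eqref{eq:inverse}, the same argument applies to the sequence $f_n^{-1}$. Its locally uniform limit is a smooth inverse of $f$. Since $Q$ is closed, $f\in\Aut(Q)$, and $\psi(f)=\lim_n\psi(f_n)$.
\end{proof}

\subsection{The Automorphism Group}
\begin{theorem}\label{th:finiteType}
Let $Q$ be a $G$-structure of finite type $\leq k$ on a connected Banach manifold $M$. Then $\Kill(Q)_c$ is a closed subalgebra of the Banach--Lie algebra $\Kill(Q)$, and $\Aut(Q)$ is a Lie transformation group with Lie algebra $\Kill(Q)_c$. For every $x\in M$, the map
$$\Aut(Q)\to J^k_x(M),\quad f\mapsto j^k_xf$$
is an injective initial immersion with closed image.
\end{theorem}
\begin{proof}
The group $\Aut(Q)$ normalizes $\Kill(Q)$ and contains the flows of $\Kill(Q)_c$. By Proposition~\ref{prop:KillQ}, the hypotheses of Theorem~\ref{th:palais} and Proposition~\ref{prop:families} hold. These results and Proposition~\ref{prop:jets} give all assertions.
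\end{proof}

\begin{corollary}
Let $M$ be a connected Hilbert manifold with a strong Riemannian metric, complete or not. Its isometric diffeomorphisms form a Lie transformation group whose Lie algebra consists of the complete Killing fields. If $\dim M\geq3$, its conformal diffeomorphisms form a Lie transformation group whose Lie algebra consists of the complete conformal vector fields.
\end{corollary}
\begin{proof}
If the metric is given in a chart by positive operators $g(x)$, then $u(x)=g(x)^{-1/2}$ is a smooth orthonormal frame. So it suffices to show that $\mathrm O(E)$ is of type $\leq1$ and that $\RR^\times\mathrm O(E)$ is of type $\leq2$ for $\dim E\geq3$. In finite dimensions this is classical (cf.\ \cite[I.2]{Kob72}).

Let $\dim E=\infty$, and let $k=1$ or $k=2$, respectively. Given $\mu\in\calL_s^{k+1}(E,E)$ and unit vectors $v_0,\dots,v_k,w$, choose a four-dimensional subspace $E_0$ containing these vectors. Let $\mu_0$ be the restriction of $\mu$ to $E_0$, followed by the orthogonal projection onto $E_0$. Compression to $E_0$ does not increase norms, and it maps $\fg$ into the corresponding Lie algebra of $E_0$. Hence $\|\Sigma_k(\mu_0)\|\leq\|\Sigma_k(\mu)\|$, where the first operator is formed in $E_0$. The four-dimensional case gives
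$$|\langle\mu(v_0,\dots,v_k),w\rangle|\leq\|\mu_0\|\leq C\|\Sigma_k(\mu)\|.$$
The constant $C$ is independent of $E_0$, because all these spaces are isometric. So $\Sigma_k$ is a closed embedding.
\end{proof}

\begin{example}\label{ex:range}
Theorem~\ref{th:finiteType} is false if one assumes only $\fg^{(k)}=0$. Let $E:=\RR^2\times\ell^2\times\ell^2$, with coordinates $(s,t,a,b)$, and let $K$ be the operator on $\ell^2$ with $Ke_n=e_n/n$. For $y\in\ell^2$, put
$$X_y(s,t,a,b):=(0,0,sy,tKy).$$
Then $G:=\{\id_E+X_y\colon y\in\ell^2\}$ is a closed group with Lie algebra $\fg=\{X_y\colon y\in\ell^2\}$. Let $\mu$ be symmetric with $\mu(v,\cdot)=X_{y(v)}$ for all $v$. Then $\mu$ vanishes whenever one argument lies in $\ell^2\times\ell^2$. The equation $\mu(\partial_s,\partial_t)=\mu(\partial_t,\partial_s)$ gives $Ky(\partial_s)=0$ and $y(\partial_t)=0$. So $\fg^{(1)}=0$.

Let $Q$ be the $G$-structure on $E$ defined by the section
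$$u(s,t,a,b)(s',t',a',b'):=(s',t',a',b'-t'a).$$
The fields $\partial_s$ and $\xi_n:=(0,0,e^{ns}e_n,0)$ are complete. They lie in $\Kill(Q)$ by \eqref{eq:killing}, since $D\partial_s=0$ and $D\xi_n=X_y$ with $y=ne^{ns}e_n$. But $[\partial_s,\xi_n]=n\xi_n$ for all $n$. Hence no Banach--Lie algebra contains all complete infinitesimal automorphisms of $Q$.
\end{example}

\end{document}
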